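\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\bf A Short Proof of the Log-Sobolev Inequality for Gaussian Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the probability measure on $\R^d$ with density proportional to $\e^{-\lambda|x|^2}$. F.-Y.~Wang and J.~Wang proved that $\mu*\nu$ satisfies the log-Sobolev inequality for every probability measure $\nu$ such that $\nu(\e^{\lambda\theta|\cdot|^2})<\infty$ for some $\theta>1$. We give a short proof which uses only Gross' inequality for $\mu$ and calculus. It yields an explicit dimension-free constant for every $\theta>1$. An example shows that this constant is asymptotically sharp as $\theta\downarrow1$, and that the theorem fails for $\theta=1$.
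\end{abstract}

\section{Introduction}

Adding independent Gaussian noise to a random vector can produce functional inequalities which the vector itself does not satisfy. This paper concerns the log-Sobolev inequality. For a probability measure $\rho$ on $\R^d$ and a bounded function $F\ge0$, write $\Ent_\rho(F)=\rho(F\log F)-\rho(F)\log\rho(F)$, where $0\log 0=0$. The log-Sobolev inequality with constant $C$ reads
\begin{equation}\label{LS}
\Ent_\rho(f^2)\le C\rho(|\nabla f|^2),\qquad f\in C_b^1(\R^d).
\end{equation}

Zimmermann \cite{Z} established \eqref{LS} for Gaussian convolutions of compactly supported measures on the line, and in higher dimensions for noise of large variance. Wang and Wang \cite[Theorem 1.2]{WW} removed the restriction on the variance and replaced compact support by an integrability condition. Their theorem is the first assertion below; the second assertion comes with our proof.

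\begin{thm}\label{T}
Let $\lambda>0$ and $\mu(\dd x)=(\lambda/\pi)^{d/2}\e^{-\lambda|x|^2}\dd x$. Let $\nu$ be a probability measure on $\R^d$ such that $M:=\nu(\e^{\lambda\theta|\cdot|^2})<\infty$ for some $\theta>1$. Then $\mu*\nu$ satisfies the log-Sobolev inequality. If moreover $\nu$ has mean zero, one may take
\begin{equation}\label{C}
C=\frac{\kappa^2+2\kappa M^2}{\lambda},\qquad \kappa:=\frac{\theta+1}{\theta-1}.
\end{equation}
\end{thm}

The proof in \cite{WW} is the only earlier one we know that covers every $\theta>1$. It verifies an exponential integrability condition for the gradient of $\log\frac{\dd(\mu*\nu)}{\dd\mu}$, and applies the perturbation theorem of Aida and Shigekawa \cite{AS,A} to get a defective log-Sobolev inequality. The defect is then removed by a spectral gap theorem for irreducible Dirichlet forms \cite{W,M}, which provides no constant.

A second approach treats $\mu*\nu$ as a mixture of translates of $\mu$, see \cite{CM,BGMZ}. The work closest to ours is that of Chen, Chewi and Niles-Weed \cite{CCN}. They prove a Poincar\'e inequality and a defective log-Sobolev inequality for the mixture and combine the two. Their constant is dimension-free, but they assume that $\iint\e^{2\lambda p|z-z'|^2}\nu(\dd z)\nu(\dd z')<\infty$ for some $p>1$, which is more restrictive. For Gaussian $\nu$ with covariance $sI$, for example, it requires $s<\frac1{8\lambda}$, whereas Theorem \ref{T} allows $s<\frac1{2\lambda}$.

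We also use the mixture structure, but compare every component with one fixed Gaussian measure. The resulting defect is a variance under that Gaussian measure, so the Gaussian Poincar\'e inequality disposes of it. No perturbation theorem and no separate spectral gap argument for $\mu*\nu$ are needed.

Throughout, $\gamma_z$ is the Gaussian measure with mean $z$ and identity covariance, and $\gamma=\gamma_0$. The only results we use without proof are Gross' inequality \cite{G} and the Poincar\'e inequality obtained by linearizing it: for $f\in C_b^1(\R^d)$ and $z\in\R^d$,
\begin{equation}\label{G}
\Ent_{\gamma_z}(f^2)\le2\gamma_z(|\nabla f|^2),\qquad \gamma\big((f-\gamma(f))^2\big)\le\gamma(|\nabla f|^2).
\end{equation}
We also recall Young's inequality, which follows by maximizing $st-\e^{t-1}$ in $t$:
\begin{equation}\label{Y}
st\le s\log s+\e^{t-1},\qquad s\ge0,\ t\in\R.
\end{equation}

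Section 2 contains the complete proof of Theorem \ref{T}. Section 3, which is not needed for the proof, discusses sharpness.

\section{Log-Sobolev Inequality}

The argument rests on two lemmas. In the first, note that $g$ is normalized under $\gamma$, not under $\gamma_z$.

\begin{lem}\label{L1}
Let $\theta>1$ and $\kappa=\frac{\theta+1}{\theta-1}$. If $g\in C_b^1(\R^d)$ and $\gamma(g^2)=1$, then
$$\gamma_z(g^2\log g^2)\le2\kappa^2\gamma_z(|\nabla g|^2)+\kappa\,\e^{\theta|z|^2/2},\qquad z\in\R^d.$$
\end{lem}

The second is a form of Rothaus' lemma \cite{R}, see also \cite[Lemma 5.1.4]{BGL}. We include the usual proof for completeness.

\begin{lem}\label{L2}
For any probability measure $\rho$, bounded measurable function $g$ and $a\in\R$,
$$\Ent_\rho\big((a+g)^2\big)\le\rho(g^2\log g^2)+\e.$$
\end{lem}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{T}]
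The inequality \eqref{LS} is invariant under translations, and a translate of $\nu$ satisfies the hypothesis with any $\theta'\in(1,\theta)$ in place of $\theta$. So it suffices to prove the assertion for $\nu$ with mean zero. The dilation $x\mapsto\sqrt{2\lambda}\,x$ multiplies the log-Sobolev constant by $2\lambda$, so we may also assume $\lambda=\frac12$. Then $\rho:=\mu*\nu=\int\gamma_z\,\nu(\dd z)$, and two applications of Jensen's inequality give
\begin{equation}\label{low}
\frac{\dd\rho}{\dd\gamma}(x)=\int_{\R^d}\e^{\langle x,z\rangle-|z|^2/2}\,\nu(\dd z)\ge\e^{-\nu(|\cdot|^2)/2}\ge\frac1M.
\end{equation}

Let $f\in C_b^1(\R^d)$ be non-constant, and put $g=f-\gamma(f)$. By homogeneity, assume $\gamma(g^2)=1$. Lemma \ref{L2}, followed by Lemma \ref{L1} integrated against $\nu(\dd z)$, yields
$$\Ent_\rho(f^2)\le\rho(g^2\log g^2)+\e\le2\kappa^2\rho(|\nabla f|^2)+\kappa M+\e.$$
Here $\kappa M+\e\le4\kappa M$, since $\kappa,M\ge1$. On the other hand, by \eqref{G} and \eqref{low},
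$$1=\gamma(g^2)\le\gamma(|\nabla f|^2)\le M\rho(|\nabla f|^2).$$
Hence $\Ent_\rho(f^2)\le(2\kappa^2+4\kappa M^2)\rho(|\nabla f|^2)$, which is \eqref{LS} with the constant \eqref{C}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
Put $G=\gamma_z(g^2)>0$ and $D=\gamma_z(|\nabla g|^2)$. Since $\gamma(g^2)=1$,
$$\frac1G=\int_{\R^d}\e^{-|z|^2/2-\langle z,x-z\rangle}\,\frac{g(x)^2}{G}\,\gamma_z(\dd x).$$
Apply Jensen's inequality for the probability measure $G^{-1}g^2\gamma_z$, integrate by parts, and use $2uv\le\frac{\theta-1}4u^2+\frac4{\theta-1}v^2$. This gives
\begin{equation}\label{key}
\begin{split}
G\log G&\le\frac{|z|^2}2G+\int_{\R^d}\langle z,x-z\rangle g(x)^2\,\gamma_z(\dd x)\\
&=\frac{|z|^2}2G+2\gamma_z\big(g\langle z,\nabla g\rangle\big)
\le\frac{\theta+1}4|z|^2G+\frac4{\theta-1}D.
\end{split}
\end{equation}
By \eqref{Y} we have $\frac\theta2|z|^2G\le G\log G+\e^{\theta|z|^2/2}$, so that
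$$G\log G\le\frac{\theta+1}{2\theta}\Big(G\log G+\e^{\theta|z|^2/2}\Big)+\frac4{\theta-1}D.$$
Since $\theta>1$, we have $\frac{\theta+1}{2\theta}<1$, and rearranging gives
$$G\log G\le\kappa\,\e^{\theta|z|^2/2}+\frac{8\theta}{(\theta-1)^2}D.$$
Finally, $\gamma_z(g^2\log g^2)\le2D+G\log G$ by \eqref{G}, and $2+\frac{8\theta}{(\theta-1)^2}=2\kappa^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
For $\varepsilon>0$, let $F_t=(a+tg)^2+\varepsilon$, $u_t=F_t/\rho(F_t)$ and $\psi(t)=\Ent_\rho(F_t)$. Then $\psi'(t)=\rho(F_t'\log u_t)$, and $\psi(0)=\psi'(0)=0$ because $u_0=1$. Using $F_t''=2g^2$, $(F_t')^2\le4g^2F_t$ and then \eqref{Y}, we get
\begin{align*}
\psi''(t)&=\rho(F_t''\log u_t)+\rho\Big(\frac{(F_t')^2}{F_t}\Big)-\frac{\rho(F_t')^2}{\rho(F_t)}\\
&\le2\rho\big(g^2(2+\log u_t)\big)\le2\rho(g^2\log g^2+\e\,u_t)=2\big(\rho(g^2\log g^2)+\e\big).
\end{align*}
Thus $\psi(1)\le\rho(g^2\log g^2)+\e$ by Taylor's formula, and we let $\varepsilon\downarrow0$.
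\end{proof}

\paragraph{Remark 2.1} (1) The first line of \eqref{key} is the tangent inequality for the function $z\mapsto\log\gamma_z(g^2)+|z|^2/2$, whose convexity is well known. It plays the role of the $\chi^2$ comparison in \cite[Lemma 1]{CCN}. For the pair $\gamma_z,\gamma$, that comparison has the coefficient $|z|^2$ in front of $G$. The coefficient in \eqref{key} is close to $|z|^2/2$ when $\theta$ is close to $1$, and this is why all $\theta>1$ are reached.

(2) Absorbing an entropy term by Young's inequality is a standard device, used also in \cite{AS,CCN}. Centering $f$ under the reference measure, rather than under the measure being studied, is familiar from the perturbation argument of Holley and Stroock \cite{HS}. Here only the one-sided bound \eqref{low} on the density is required.

\section{Sharpness}

The question whether the condition $\theta>1$ is sharp was raised in \cite{WW}. Block, Jia, Polyanskiy and Rakhlin \cite[Corollary 1]{BJPR} showed that no $\theta<1$ suffices, using measures with widely separated atoms. A measure of the same kind settles the case $\theta=1$ and tests the constant \eqref{C}.

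\begin{exa}\label{E}
Let $d=1$, $\lambda=\frac12$, $\theta\ge1$, $r_j=j!$ and
$$\nu=c\sum_{j\ge1}2^{-j}\e^{-\theta r_j^2/2}(\delta_{r_j}+\delta_{-r_j}),$$
where $c$ is the normalizing constant. Then $\nu$ has mean zero and $M\le2\e^{\theta/2}$. If $\theta=1$, then $\gamma*\nu$ does not satisfy the log-Sobolev inequality. If $\theta>1$, its best log-Sobolev constant lies between $2\kappa^2$ and $2\kappa^2+16\e^\theta\kappa$.
\end{exa}

\begin{proof}
We have $M=2c$, and the term $j=1$ shows that $c\le\e^{\theta/2}$. So the upper bound follows from Theorem \ref{T}. For the other claims, write $\rho=\gamma*\nu=\e^{-V(x)}\dd x$, where
$$\e^{-V(x)}=\frac{c\,\e^{-x^2/2}}{\sqrt{2\pi}}\sum_{j\ge1}\sum_{\pm}2^{-j}\e^{\pm xr_j-(\theta+1)r_j^2/2}.$$
Fix $s>\frac{\theta+1}2$, and let $k\to\infty$ with $|x-sr_k|\le1$. The term $(k,+)$ of the sum equals $\exp\{(s-\frac{\theta+1}2)r_k^2+O(r_k)\}$. The sum of the other terms and its derivative are at most $\e^{o(r_k^2)}$ in absolute value. Indeed, for $j<k$ we have $xr_j=o(r_k^2)$. For $j>k$ and large $k$ we have $x\le r_j/2$, so the exponent is at most $-r_j^2/2$, as it is for all terms with the minus sign. Therefore, uniformly in $|x-sr_k|\le1$,
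$$V(x)=\frac{(s-1)^2+\theta}2\,r_k^2+O(r_k),\qquad V'(x)=(s-1)r_k+O(1).$$
Take $\chi\in C^1(\R)$ supported in $[-1,1]$ with $\int\chi^2\dd y=1$, and let $f_k(x)=\chi(x-sr_k)\e^{V(x)/2}$. Then $f_k\in C_b^1(\R)$, $\rho(f_k^2)=1$, and
$$\frac{\Ent_\rho(f_k^2)}{\rho(|f_k'|^2)}
=\frac{\int\chi(y)^2\big(\log\chi(y)^2+V(sr_k+y)\big)\dd y}{\int\big(\chi'(y)+\frac12\chi(y)V'(sr_k+y)\big)^2\dd y}
\longrightarrow2+\frac{2\theta}{(s-1)^2}.$$
As $s\downarrow\frac{\theta+1}2$, this limit tends to $2\kappa^2$ if $\theta>1$, and to $\infty$ if $\theta=1$.
\end{proof}

\end{document}
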